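\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{pro}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Summability of the spectral projection decomposition]
{The critical order of summability of the spectral projection decomposition on non-degenerate nilpotent Lie groups of step two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we study the exact order of Ces\`aro summability in $L^p$ of Strichartz's decomposition $\phi=\sum_m\PP_m\phi$ on a non-degenerate nilpotent Lie group of step two, of dimension $d=2n+r$ and with $r$-dimensional center. Put $\delta(p)=\max\{d|\frac1p-\frac12|-\frac12,0\}$. For $p\neq2$ we show that the order must exceed $\delta(p)$. This condition is also sufficient, on every such group, when $|\frac1p-\frac12|\ge\frac1{2n+2}$, and in the interior of this range the norm of $\PP_m$ is comparable to $m^{\delta(p)}$. On Heisenberg groups we reduce the problem to the Euclidean wave equation. Combined with the recent local smoothing theorem in $\R^3$, this solves it on the three-dimensional Heisenberg group for all $1<p<\infty$. In contrast, on every group with $r\geq2$ the critical order is strictly larger than $\delta(p)$ for an interval of exponents.
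\end{abstract}
\maketitle

\section{Introduction}
Let $J$ be a skew-symmetric orthogonal $2n\times2n$ matrix. The Heisenberg group $\mathcal H_n$ is $\R^{2n}\times\R$ with the product
\[
(x,t)\cdot(y,s)=(x+y,\,t+s+2\langle Jx,y\rangle).
\]
Strichartz \cite{S} developed harmonic analysis on $\mathcal H_n$ as the joint spectral theory of the sub-Laplacian $\Delta_b$ and the central derivative $iT$. Apart from a limit ray, their joint spectrum consists of the pairs of rays $\lambda=(2m+n)|\mu|$, $m=0,1,\ldots$, and every $\phi\in L^2$ is the sum of the corresponding projections $\PP_m\phi$. He proved that each $\PP_m$ is bounded on $L^p$, $1<p<\infty$, and that $\sum_m\PP_m\phi$ is Abel summable to $\phi$ in $L^p$. Chang-Tie \cite{CT} studied these operators by Laguerre calculus. Abel summability was extended to H-type groups in \cite{NSY}, and to all non-degenerate groups of step two by Kang-Chang-Wang \cite{KCW}. Three basic questions remain. Does the series itself converge in $L^p$? How large are its terms? How much summation does it need?

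Let $\cN$ be $\R^{2n}\times\R^r$ with the product
\[
(x,t)\cdot(y,s)=(x+y,\,t+s+2B(x,y)),
\]
where $B$ is bilinear and skew-symmetric. Write $\tau\cdot B(x,y)=\langle x,B^\tau y\rangle$. We always assume that $\cN$ is \emph{non-degenerate} (a M\'etivier group), i.e. that $B^\tau$ is invertible for $\tau\ne0$. Put
\[
d=2n+r,\qquad Q=2n+2r,\qquad \cB^\tau=[(B^\tau)^tB^\tau]^{\frac12},\qquad b_\tau(y)=\langle\cB^\tau y,y\rangle .
\]
The \emph{spectral projection operator} $\PP_m$ of \cite{KCW} is right convolution with the distribution whose partial Fourier transform in $t$ is
\begin{equation}\label{Qm}
Q_m(y,\tau)=\Big(\frac2\pi\Big)^n(\det\cB^\tau)^{\frac12}e^{-b_\tau(y)}L_m^{(n-1)}(2b_\tau(y)),
\end{equation}
where $L_m^{(n-1)}$ is the Laguerre polynomial. For $\delta\ge0$ the Ces\`aro means are
\[
S_N^\delta=\sum_{m=0}^N\frac{A^\delta_{N-m}}{A_N^\delta}\PP_m,\qquad A_l^\delta=\binom{l+\delta}{l}.
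\]
We say that the decomposition is \emph{$(C,\delta)$ summable in $L^p$} if $S_N^\delta\phi\to\phi$ in $L^p(\cN)$ for every $\phi\in L^p(\cN)$. The case $\delta=0$ is ordinary convergence.

Let $\kappa$ be the least rank of the Hessian $\nabla_\tau^2b_\tau(y)$ for $y\ne0$, $\tau\neq0$, and put
\[
\gamma(p)=\Big|\frac1p-\frac12\Big|,\qquad \delta(p)=\max\Big\{d\gamma(p)-\frac12,\,0\Big\},\qquad \gamma_0=\frac1{2n+\kappa+2}.
\]
Always $\gamma_0\le\frac1{2n+2}$. On H-type groups $b_\tau(y)=|\tau||y|^2$, so that $\kappa=r-1$ and $\gamma_0=\frac1{d+1}$.

\begin{thm}\label{main}
Let $\cN$ be a non-degenerate nilpotent Lie group of step two, and let $1<p<\infty$, $p\ne2$.

{\rm(i)} If the decomposition is $(C,\delta)$ summable in $L^p$, then $\delta>\delta(p)$. In particular, $\sum_m\PP_m\phi$ diverges in $L^p$ for some $\phi\in L^p$. Moreover, $\|\PP_m\|_{p\to p}\gtrsim(m+1)^{\delta(p)}$.

{\rm(ii)} If $\gamma(p)\ge\gamma_0$, the decomposition is $(C,\delta)$ summable in $L^p$ if and only if $\delta>\delta(p)$.

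{\rm(iii)} If $\gamma(p)>\gamma_0$, then $\|\PP_m\|_{p\to p}\approx(m+1)^{\delta(p)}$.
\end{thm}

For $p$ closer to $2$ the answer depends on the center. Given $\frac{2d}{d-1}\le q<\infty$, consider the local smoothing estimate conjectured by Sogge \cite{So}:
\begin{equation}\label{LS}
\|e^{is\sqrt{-\Delta}}f\|_{L^q(\R^d\times[1,2])}\le C_\eps\|(1-\Delta)^{\frac{\delta(q)+\eps}2}f\|_{L^q(\R^d)}\quad\text{for all }\eps>0 .
\end{equation}

\begin{thm}\label{heis}
Let $r=1$, and suppose that \eqref{LS} holds in $\R^{2n+1}$ for an exponent $\frac{2d}{d-1}\le q<\infty$. Then for $p=q$ and $p=q'$ the decomposition is $(C,\delta)$ summable in $L^p$ if and only if $\delta>\delta(p)$, and $\|\PP_m\|_{p\to p}=m^{\delta(p)+o(1)}$.
\end{thm}

The main theorem of the recent preprint \cite{O} is \eqref{LS} for $d=q=3$. It yields a complete answer on $\mathcal H_1$. No other statement of this paper depends on \cite{O}.

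\begin{cor}\label{H1}
Let $1<p<\infty$, $p\neq2$. On $\mathcal H_1$ the decomposition is $(C,\delta)$ summable in $L^p$ if and only if
\[
\delta>\max\Big\{3\Big|\frac1p-\frac12\Big|-\frac12,\,0\Big\},
\]
and $\|\PP_m\|_{p\to p}=m^{\delta(p)+o(1)}$.
\end{cor}

Heisenberg groups are the only non-degenerate groups on which $\delta(p)$ can be the critical order for all $p$.

\begin{thm}\label{fail}
Let $r\ge2$, $1<p<\infty$ and $\delta_1(p)=\frac1{4d}\big((d+1)\gamma(p)-\frac12\big)$. Then $\|\PP_m\|_{p\to p}\gtrsim (m+1)^{\delta_1(p)}$, and $(C,\delta)$ summability in $L^p$ requires $\delta\ge\delta_1(p)$. In particular, the critical order is larger than $\delta(p)=0$ when $\frac1{2d+2}<\gamma(p)\le\frac1{2d}$.
\end{thm}

Except on $\mathcal H_1$, we do not determine the critical order for every $p$. By Proposition \ref{limit}, the expected answer on $\mathcal H_n$ contains the Bochner-Riesz conjecture for the paraboloid in $\R^{2n+1}$.

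On H-type groups, summability of sufficiently high order follows from the Marcinkiewicz multiplier theorems of M\"uller-Ricci-Stein \cite{MRS}. Their hypotheses do not depend on $p$, and interpolating such a result with $L^2$ gives at best $\delta>(d-1)\gamma(p)$, which is larger than $\delta(p)$. Bounds sensitive to $p$ were obtained for the Bochner-Riesz means of $\Delta_b$ by Niedorf \cite{Ni} and M\"uller-Niedorf-Seeger-Stovall \cite{MNSS}. Those means truncate the joint spectrum in $\lambda$. Ours truncate it by slope, so they are dilation invariant singular integrals. For a fixed central frequency, the sharp $L^p\to L^2$ bounds of the Laguerre projections are due to Koch-Ricci \cite{KR}.

Several of our tools are adapted from elsewhere. Theorem \ref{main} uses the Fefferman-Stein restriction argument \cite{F2}, a summation over scales in the spirit of \cite{Se,HNS}, and transplantation as in \cite{KST}. The change of variables behind Theorem \ref{heis} is a form of the lens transform \cite{Nr}; geometrically, it expresses the conformal flatness of the Fefferman metric \cite{F3} of $\mathcal H_n$. Theorem \ref{fail} rests on a compression of curved tubes, a mechanism known from \cite{Bo,MS,GWZ}. Here it is forced by a partial focusing at half the period, which occurs exactly when $r\geq2$.

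The plan is the following. In Section \ref{s2} we write $\PP_N$ and $S_N^\delta$ as sums of oscillatory operators $\cK_\beta$. In Section \ref{s3} we estimate their kernels and prove a restriction estimate. Section \ref{s4} contains the upper bounds and Section \ref{s5} the lower bounds. The theorems are deduced in Section \ref{s6}.

\section{Preliminary}\label{s2}
Implicit constants are independent of the parameters $m,N,M,R$ below, and $L$ denotes an arbitrarily large exponent. From \cite{CMW,KCW} we use only \eqref{Qm} and the fact that the $\PP_m$ are mutually orthogonal self-adjoint projections on $L^2(\cN)$ whose sum is the identity.

\subsection{The generating function on rescaled groups}
For $\tau\ne0$ the matrix $\cB^\tau$ is positive definite, real analytic and homogeneous of degree one. Hence
\begin{equation}\label{euler}
b_\tau(y)\approx|\tau||y|^2,\qquad \tau\cdot\nabla_\tau b_\tau(y)=b_\tau(y),\qquad \nabla^2_\tau b_\tau(y)\,\tau=0 .
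\end{equation}
For $\chi\in C_c^\infty(\R^r\setminus\{0\})$, let $\chi(D)$ be the operator that multiplies the partial Fourier transform by $\chi(\tau)$. Each $\PP_m$ commutes with $\chi(D)$ and with the dilations $(y,t)\mapsto(\lambda y,\lambda^2t)$. The generating function of the Laguerre polynomials gives
\begin{equation}\label{gen}
\sum_{m=0}^\infty e^{-i(2m+n)s}Q_m(y,\tau)=\frac{(\det\cB^\tau)^{\frac12}}{(\pi i\sin s)^n}\,e^{ib_\tau(y)\cot s},\qquad \operatorname{Im}s<0 .
\end{equation}

For $M\ge1$, let $\cN_M$ be the group defined by $B/M$ in place of $B$. We move all operators to $\cN_M$ by the isomorphism $(y,t)\mapsto(M^{1/2}y,t)$ and keep their names. This does not change $L^p\to L^p$ norms. With $\|(y,t)\|=|y|+|t|^{1/2}$, the groups $\cN_M$ are spaces of homogeneous type with uniform constants. By \eqref{gen}, the convolution kernel on $\cN_M$ of $\sum_me^{-i(2m+n)s}\PP_m\chi(D)$ is
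\begin{equation}\label{vs}
v_s(y,t)=\frac{(2\pi)^{-r}}{(\pi iM\sin s)^n}\int_{\R^r}e^{it\cdot\tau+iM^{-1}b_\tau(y)\cot s}(\det\cB^\tau)^{\frac12}\chi(\tau)\,d\tau .
\end{equation}
By passing to the limit, this also holds for real $s\notin\pi\mathbb Z$. Put
\[
\mu_m=\frac{2m+n}M,\qquad E=\sum_me^{-\mu_m}\PP_m,\qquad U_\sigma=\sum_me^{-i\sigma\mu_m}\PP_m\quad(\sigma\in\R).
\]

\begin{lem}\label{CZ}
For $|\sigma|\le\frac32$ and $M\geq1$, the kernels of $EU_\sigma\chi(D)$ form a bounded subset of $\mathcal S(\R^d)$, and $\|EU_\sigma\|_{p\to p}\lesssim1$ for $1<p<\infty$.
\end{lem}
\begin{proof}
Take $s=(\sigma-i)/M$ in \eqref{vs}. We have
\begin{equation}\label{trig}
|\sin(x-i\eta)|^2=\sin^2x+\sinh^2\eta,\qquad \operatorname{Im}\cot(x-i\eta)=\frac{\sinh2\eta}{2|\sin(x-i\eta)|^2}.
\end{equation}
So $|M\sin s|\approx1$, $M^{-1}\operatorname{Im}\cot s\approx1$ and $M^{-1}|\cot s|\lesssim1$, which proves the first claim. Choose $\chi$ with $\sum_{j\in\mathbb Z}\chi(4^{-j}\tau)=1$ for $\tau\ne0$. Off the origin, the kernel of $EU_\sigma$ is $\sum_j2^{jQ}v_s(2^jy,4^jt)$, which is a Calder\'on-Zygmund kernel on $\cN_M$ with uniform constants. Since $\|EU_\sigma\|_{2\to2}\le1$, the second claim follows.
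\end{proof}

\subsection{Integral representations of $\PP_N$ and $S_N^\delta$}
Let $1\le R\le\pi M/2$. A \emph{bump of scale $R$} is a smooth function $\beta$ supported in $\{|\sigma-\sigma_0|\le R/10\}$, where $\sigma_0=R$ or $\sigma_0=-R$, such that $|\beta^{(j)}|\le C_jR^{-j}$ for all $j$. Our constants may depend on the $C_j$. Define
\[
\cK_\beta=\int_\R\beta(\sigma)e^{i\sigma}U_\sigma\,d\sigma .
\]
Clearly $\|\cK_\beta\|_{2\to2}\lesssim R$.

\begin{lem}\label{reduce}
Let $1<q<\infty$ and $\lambda\ge0$. Suppose that $\|E\cK_\beta\|_{q\to q}\lesssim R^{1+\lambda}$ for all $M$, $R$ and all bumps of scale $R$. Then $\|\PP_N\|_{q\to q}\lesssim(N+1)^\lambda$, and $\sup_N\|S_N^\delta\|_{q\to q}<\infty$ for $\delta>\lambda$.
\end{lem}
\begin{proof}
Let $M=2N+n$ and $z=e^{-2(1+i\sigma)/M}$. Then $e^{1+i\sigma}EU_\sigma=\sum_mz^{m-N}\PP_m$ has period $\pi M$ in $\sigma$. Since $\sum_lA_l^\delta z^l=(1-z)^{-\delta-1}$, we get
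\begin{equation}\label{rep}
\PP_N=\frac e{\pi M}\int_{-\pi M/2}^{\pi M/2}e^{i\sigma}EU_\sigma\,d\sigma,\qquad
S_N^\delta=\int_{-\pi M/2}^{\pi M/2}\omega(\sigma)e^{i\sigma}EU_\sigma\,d\sigma,
\end{equation}
where $\omega=e(\pi MA_N^\delta)^{-1}(1-z)^{-\delta-1}$. For $|\sigma|\le3\pi M/4$ we have $|1-z|\approx(1+|\sigma|)/M$, and therefore $|\omega^{(j)}(\sigma)|\lesssim(1+|\sigma|)^{-\delta-1-j}$.

Take a partition of unity on $\R/\pi M\mathbb Z$ consisting of one function supported in $[-\frac32,\frac32]$ and of bumps, boundedly many for each dyadic range of scales. The first function is handled by Lemma \ref{CZ}. If $\beta$ is a bump of scale $R$, so is $R^{\delta+1}\omega\beta$. Summing over dyadic $R\lesssim M$, we obtain
\[
\|\PP_N\|_{q\to q}\lesssim M^{-1}\sum_RR^{1+\lambda}\lesssim M^\lambda,\qquad \|S_N^\delta\|_{q\to q}\lesssim\sum_RR^{\lambda-\delta}\lesssim1 .\qedhere
\]
\end{proof}

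\section{The kernel of the operator $\cK_\beta$}\label{s3}
\subsection{An oscillatory integral}
\begin{lem}\label{osc}
Let $I=\{\frac9{10}\le|u|\le\frac{11}{10}\}$. Let $h$ be a real function on $I$ with $|h'|\approx1$, and let $a(u,\tau)$ be supported in $I\times\supp\chi$. Assume that $h$, $a$ and each of their derivatives are $O(1)$. For $R\ge1$ put
\[
\mathcal I(y,t)=\iint e^{iR\Psi}a\,du\,d\tau,\qquad \Psi=u+t\cdot\tau+h(u)b_\tau(y).
\]

{\rm(i)} There is $C$ such that $|\mathcal I|\lesssim R^{-L}(1+|y|+|t|)^{-L}$ if $|y|\le C^{-1}$ or $|y|+|t|\ge C$.

{\rm(ii)} If also $|h|\approx1$, then $|\mathcal I|\lesssim R^{-1-\kappa/2}$ for all $(y,t)$.
\end{lem}
\begin{proof}
We have $\partial_u\Psi=1+h'b_\tau(y)$ and $\nabla_\tau\Psi=t+O(|y|^2)$. So in the region of (i), $|\nabla_{u,\tau}\Psi|\gtrsim1+|y|^2+|t|$, while all derivatives of $\Psi$ in $(u,\tau)$ are $O(1+|y|^2+|t|)$. Integration by parts gives (i).

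With $b=b_\tau(y)$, the Hessian of $\Psi$ in $(u,\tau)$ is
\[
\begin{pmatrix}h''b&h'(\nabla_\tau b)^t\\ h'\nabla_\tau b&h\nabla_\tau^2b\end{pmatrix}.
\]
Suppose that $hh'b\ne0$ and that $(x,\nu)$ is in its kernel. Pairing the second row with $\tau$ and using \eqref{euler}, we get $x=0$. So the kernel consists of the $\nu\in\ker\nabla_\tau^2b$ orthogonal to $\nabla_\tau b$. By \eqref{euler} these form a hyperplane in $\ker\nabla_\tau^2b$. Hence
\begin{equation}\label{rank}
\rank\nabla^2_{u,\tau}\Psi=2+\rank\nabla_\tau^2b_\tau(y).
\end{equation}
Outside the region of (i), and if $|h|\approx1$, the data $(y,\tau,h,h',h'')$ stay in a compact set on which this rank is at least $\kappa+2$. After a partition of unity, stationary phase in $\kappa+2$ of the variables gives (ii).
\end{proof}

Let $k_\beta$ be the kernel of $\cK_\beta^0:=\cK_\beta\chi(D)$ on $\cN_M$. Substituting $s=Ru/M$ in \eqref{vs}, we find
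\begin{equation}\label{kb}
k_\beta(Ry,Rt)=R^{1-n}\mathcal I(y,t),\qquad h(u)=\frac RM\cot\frac{Ru}M .
\end{equation}
The hypotheses of Lemma \ref{osc} hold, since $|Ru/M|\le\frac{11}{20}\pi$. Moreover, $|h|\approx1$ if $R\le\pi M/4$. Let $\Omega_R=\{|y|\le R,\ |t|\le R\}$. By Lemma \ref{osc}(i),
\begin{equation}\label{tail}
|k_\beta|\lesssim1,\qquad |k_\beta(y,t)|\lesssim(|y|+|t|)^{-L}\quad\text{outside }\Omega_{CR}.
\end{equation}

\subsection{A restriction estimate}
\begin{pro}\label{restr}
Let $2<q<\infty$ and $\gamma(q)>\gamma_0$. Then $\|\cK_\beta^0\|_{2\to q}\lesssim R^{1/2}$ on $\cN_M$.
\end{pro}
\begin{proof}
Since $|e^{-x/2}L_m^{(n-1)}(x)|\le\binom{m+n-1}m$ for $x\geq0$, we have
\begin{equation}\label{triv}
\|\PP_m\chi(D)\|_{2\to\infty}^2=\|\PP_m|\chi|^2(D)\|_{1\to\infty}\lesssim M^{-n}(m+1)^{n-1}.
\end{equation}
We claim that
\begin{equation}\label{TS}
\|\PP_m\chi(D)\|_{2\to q}\lesssim M^{-1/2}\qquad\text{if }\tfrac12\le\mu_m\le2 .
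\end{equation}
After a bounded rescaling we may assume $M=2m+n$, and by \eqref{triv} we may assume $M\geq2$. By the $TT^*$ argument, and since $\chi$ is arbitrary, it suffices to show $\|\PP_m\chi(D)\|_{q'\to q}\lesssim M^{-1}$.

We use \eqref{rep} with a different partition of unity on $\R/\pi M\mathbb Z$. It consists of a function supported in $[-\frac32,\frac32]$, of bumps of scales $R\le\pi M/4$, and of the translates of all these by $\pi M/2$. The first function and its translate give operators with bounded kernels and bounded $L^2$ norms, by Lemma \ref{CZ} and \eqref{vs}. In the other terms we may drop $E$, by Lemma \ref{CZ}.

A bump of scale $R$ gives a kernel of size $O(R^{-n-\kappa/2})$, by \eqref{kb} and Lemma \ref{osc}(ii). For its translate, substitute $s=\frac\pi2+\frac{Ru}M$ in \eqref{vs}. The kernel at $(My,Rt)$ is then $M^{-n}R\,\mathcal I(y,t)$ with $h(u)=-\frac MR\tan\frac{Ru}M$, so it obeys the same bound. Both operators have norm $O(R)$ on $L^2$. By interpolation their $L^{q'}\to L^q$ norms are $O(R^{1-\gamma(q)/\gamma_0})$. This is summable over dyadic $R$, and \eqref{TS} follows.

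Now $\cK_\beta=\sum_m\widehat\beta(\mu_m-1)\PP_m$, with $|\widehat\beta(x)|\lesssim R(1+R|x|)^{-L}$. By \eqref{TS}, orthogonality and the Cauchy-Schwarz inequality, the terms with $\frac12\le\mu_m\le2$ contribute at most a constant times
\[
\Big(M^{-1}\sum_m|\widehat\beta(\mu_m-1)|^2\Big)^{1/2}\lesssim R^{1/2},
\]
since $R\lesssim M$. For the other terms $|\widehat\beta(\mu_m-1)|\lesssim(1+\mu_m)^{-n}$. Their contribution to $\cK^0_\beta$ is therefore uniformly bounded from $L^2$ to $L^2$ and, by \eqref{triv}, from $L^2$ to $L^\infty$. The proposition is proved.
\end{proof}

\section{The $L^q$ norm of the operator $E\cK_\beta$}\label{s4}
In this section $2<q<\infty$. Fix $\chi\ge0$ with $\sum_j\chi(4^{-j}\tau)=1$ for $\tau\neq0$, and $\chi_1\in C_c^\infty(\R^r\setminus\{0\})$ equal to $1$ on $\supp\chi$. Put $V_\ell=\{g:\|g\|\le2^\ell\}$ and
\[
\cM_\ell\phi(g)=\frac1{|V_\ell|}\int_{V_\ell}|\phi(gg')|\,dg',\qquad \cO_\ell\phi(g)=\inf_{c\in\mathbb C}\cM_\ell(\phi-c)(g).
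\]

\subsection{Summation over the central frequencies}
\begin{lem}\label{sum}
Let $\ell_0$ be the least integer with $2^{\ell_0}\ge R^{Q+1}$. Then
\[
\|E\cK_\beta\|_{q\to q}\lesssim R+\|\cK^0_\beta\|_{q\to q}+\sum_{\ell=0}^{\ell_0}\|\cM_\ell\cK_\beta^0\|_{q\to q}.
\]
In particular, $\|E\cK_\beta\|_{q\to q}\lesssim R+\log(2R)\|\cK_\beta^0\|_{q\to q}$.
\end{lem}
\begin{proof}
Let $T_j=E\cK_\beta\chi(4^{-j}D)$ and $\Pi=E\chi_1(D)$. Then $T_0=\Pi\cK_\beta^0=\cK_\beta^0\Pi$, and $T_j$ is a dilate of $T_0$. By Lemma \ref{CZ}, $\Pi$ is bounded on $L^q$, and $\|\Pi\phi(\cdot\,g')-\Pi\phi\|_q\lesssim\|g'\|\,\|\phi\|_q$. Hence
\begin{equation}\label{Ol}
\|\cO_\ell T_0\|_{q\to q}\lesssim
\begin{cases}2^\ell\|\cK_\beta^0\|_{q\to q},&\ell<0,\\ \|\cM_\ell\cK_\beta^0\|_{q\to q},&\ell\ge0.\end{cases}
\end{equation}
By \eqref{tail} and Lemma \ref{CZ}, the kernel of $T_j$ is $O(R^{Q+1}2^{-j}\|g\|^{-Q-1})$.

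It suffices to bound finite sums $\sum_jT_j\phi$ with $\phi\in L^2\cap L^q$. Put $\phi_j=\chi_1(4^{-j}D)\phi$. Interpolation between $L^2$ and $L^\infty$ gives $\sum_j\|\phi_j\|_q^q\lesssim\|\phi\|_q^q$. By the Fefferman-Stein inequality for the sharp maximal function on $\cN_M$, it is enough to estimate in $L^q$ the function
\[
\sup_i\cO_i\Big(\sum_jT_j\phi\Big)\le\sum_{\ell\le\ell_0}\sup_j\cO_{\ell-j}T_j\phi_j+\sup_i\cM_i\Big(\sum_{j>\ell_0-i}T_j\phi\Big).
\]
In the first term, replace the supremum by the $\ell^q$ norm in $j$. By dilation, its $L^q$ norm is $\lesssim\sum_{\ell\le\ell_0}\|\cO_\ell T_0\|_{q\to q}\|\phi\|_q$, and \eqref{Ol} applies.

For the second term, fix $g$ and $i$. The operator $\sum_{j>\ell_0-i}T_j$ has norm $O(R)$ on $L^2$, and its kernel at $g'$ is $O(2^i\|g'\|^{-Q-1})$. Split $\phi$ into its parts inside and outside $gV_{i+C}$, with $C$ a large constant. We obtain the bound $R(\cM|\phi|^2(g))^{1/2}+\cM\phi(g)$, where $\cM$ is the Hardy-Littlewood maximal operator. Since $q>2$, the lemma follows.
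\end{proof}

\subsection{General groups}
We first localize. The map $(y,t)\mapsto(y/R,t/R)$ sends $\Omega_R$ to $\Omega_1$, and $\cN_M$ to the group defined by $RB/M$, where $R/M\le\pi/2$. Consequently $\Omega_{CR}\Omega_{CR}\subset\Omega_{C'R}$, and $\cN_M$ is covered by translates $g_i\Omega_R$ such that, for each fixed $C'$, the sets $g_i\Omega_{C'R}$ have uniformly bounded overlap.

Let $\cK'$ be convolution with $k_\beta1_{\Omega_{CR}}$. By \eqref{tail},
\begin{equation}\label{loc}
\|\cK_\beta^0-\cK'\|_{p_1\to p_2}\lesssim1\qquad(1\le p_1\le p_2\le\infty).
\end{equation}
By bounded overlap and left invariance, the $L^q$ norm of $\cK'$ can be tested, up to a constant, on functions supported in $\Omega_R$. The same is true of $\cM_\ell\cK'$ if $1\le4^\ell\le R$, since then $V_\ell\subset\Omega_R$.

\begin{pro}\label{upper}
If $\gamma(q)>\gamma_0$, then $\|E\cK_\beta\|_{q\to q}\lesssim R^{1+\delta(q)}$.
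\end{pro}
\begin{proof}
Since $\gamma_0\ge\frac1{d+1}$, we have $1+\delta(q)=\frac12+d\gamma(q)$. Choose $2<q_1<q$ with $\gamma(q_1)>\gamma_0$. If $\phi$ is supported in $\Omega_R$, then Proposition \ref{restr}, \eqref{loc} and H\"older's inequality give
\[
\|\cK'\phi\|_q+\|\cK'\phi\|_{q_1}\lesssim R^{1/2}\|\phi\|_2\lesssim R^{1+\delta(q)}\|\phi\|_q .
\]
Also $\|\cM_\ell\|_{q_1\to q}\lesssim2^{-c\ell}$ with $c=Q(1/q_1-1/q)>0$. Therefore
\[
\|\cK_\beta^0\|_{q\to q}\lesssim R^{1+\delta(q)},\qquad \|\cM_\ell\cK_\beta^0\|_{q\to q}\lesssim1+2^{-c\ell}R^{1+\delta(q)}\quad(1\le4^\ell\le R).
\]
For $\ell'\le\ell$ we have $\cM_\ell\phi\lesssim\cM_{\ell+C}\cM_{\ell'}\phi$. So when $4^\ell>R$ the norm of $\cM_\ell\cK_\beta^0$ is $O(1+R^{-c/2}R^{1+\delta(q)})$. Since $\ell_0\lesssim\log(2R)$, Lemma \ref{sum} completes the proof.
\end{proof}

\subsection{Heisenberg groups and the wave equation}
Let $r=1$. The substitution $y\mapsto(\cB^1)^{1/2}y$ reduces us to the case $B(x,y)=\langle Jx,y\rangle$, $b_\tau(y)=|\tau||y|^2$. The reflection $t\mapsto-t$ changes the signs of $\tau$ and $J$. So in estimating $\cK^0_\beta$ we may replace $\chi$ by a cutoff $\chi_+\in C_c^\infty(0,\infty)$. For $X=(y,t,u)\in\R^{d+1}$ with $u\ne0$, put
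\begin{equation}\label{w}
\begin{aligned}
w(X)&=\frac1{2\pi}\int\Big(\frac\tau{\pi iu}\Big)^ne^{i\tau(t+|y|^2/u)}\chi_+(\tau)\,d\tau\\
&=\frac1{(2\pi)^d}\iint e^{i(y\cdot\xi+t\tau-u|\xi|^2/(4\tau))}\chi_+(\tau)\,d\xi\,d\tau .
\end{aligned}
\end{equation}
This function solves $4\partial_u\partial_tw+\Delta_yw=0$, the wave equation in null coordinates.

\begin{lem}\label{cone}
Assume \eqref{LS}, and let $\eta\in C_c^\infty(\R^{d+1})$ be supported in $\{u\ne0\}$. For $R\ge1$ and $\eps>0$, Euclidean convolution with $\eta(X/R)w(X)$ has norm $O(R^{1+\delta(q)+\eps})$ on $L^q(\R^{d+1})$.
\end{lem}
\begin{proof}
On the support of $\eta(X/R)$ we have $|y|\lesssim|u|\approx R$. By integration by parts, inserting a smooth cutoff to $|\xi|\lesssim1$ in \eqref{w} changes $w$ there by $O(R^{-L})$. We may thus replace $w$ by the inverse Fourier transform $G$ of a smooth compactly supported density on
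\[
\{(\xi,\tau,\nu):\ 4\tau\nu+|\xi|^2=0,\ \tau>0\}.
\]
On this set $\tau-\nu=|(\xi,\tau+\nu)|$. So in suitable linear coordinates $(x,s)\in\R^d\times\R$,
\[
G(x,s)=\int e^{i(x\cdot\zeta+s|\zeta|)}a(\zeta)\,d\zeta,\qquad a\in C_c^\infty(\R^d\setminus\{0\}).
\]
Rescaling \eqref{LS} and summing over dyadic time intervals of both signs, we get
\[
\|G(\cdot,s)*f\|_{L^q(\R^d\times[-CR,CR])}\lesssim R^{\frac1q+\delta(q)+\eps}\|f\|_{L^q(\R^d)} .
\]
Cut $\R^{d+1}$ into slabs of width $R$ in $s$, and apply the inequalities of Minkowski and H\"older on each. It follows that convolution with $1_{|s|\le CR}\,G$ has norm $O(R^{1+\delta(q)+\eps})$. Finally, multiplying a convolution kernel by $\eta(X/R)$ increases the norm by at most a constant times $\|\widehat\eta\|_1$.
\end{proof}

For $|\sigma|\le\pi M/3$ define
\[
\Theta(y,t,\sigma)=\Big(y-aJy,\ t-\frac{a|y|^2}M,\ Ma\Big),\qquad a=\tan\frac\sigma M .
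\]
This map is injective, and its Jacobian is $(1+a^2)^{n+1}\approx1$. It turns convolution on $\cN_M\times\R$ with the kernel \eqref{vs} into a Euclidean convolution.

\begin{lem}\label{lens}
Let $v_s$ be given by \eqref{vs} with the cutoff $\chi_+$. For $g,g'\in\cN_M$ and distinct $s=\sigma/M$, $s'=\sigma'/M$ in $[-\frac\pi3,\frac\pi3]$,
\[
v_{s-s'}(g'^{-1}g)=(\cos s\cos s')^{-n}\,w\big(\Theta(g,\sigma)-\Theta(g',\sigma')\big).
\]
\end{lem}
\begin{proof}
Let $g=(y,t)$, $g'=(y',t')$, $a=\tan s$ and $a'=\tan s'$. The amplitudes agree because $\sin(s-s')=(a-a')\cos s\cos s'$. We have
\[
g'^{-1}g=\Big(y-y',\ t-t'-\frac2M\langle Jy',y\rangle\Big),\qquad \cot(s-s')=\frac{1+aa'}{a-a'}.
\]
So the phases agree by the identity
\[
\frac{1+aa'}{a-a'}|y-y'|^2-2\langle Jy',y\rangle=\frac{|(y-aJy)-(y'-a'Jy')|^2}{a-a'}-a|y|^2+a'|y'|^2 .
\]
This identity follows from $|y-aJy|^2=(1+a^2)|y|^2$ and
\[
\langle y-aJy,\,y'-a'Jy'\rangle=(1+aa')\langle y,y'\rangle+(a-a')\langle Jy',y\rangle.\qedhere
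\]
\end{proof}

\begin{pro}\label{upperH}
If $r=1$ and \eqref{LS} holds, then $\|E\cK_\beta\|_{q\to q}\lesssim R^{1+\delta(q)+\eps}$ for every $\eps>0$.
\end{pro}
\begin{proof}
Let $\sigma_0=\pm R$ be the center of $\beta$, and put
\[
I=\{|\sigma-\tfrac{\sigma_0}2|\le\tfrac R{20}\},\qquad I'=\{|\sigma'+\tfrac{\sigma_0}2|\le\tfrac{3R}{20}\}.
\]
Both intervals lie in $[-\pi M/3,\pi M/3]$. For $(g,\sigma)\in\Omega_{C'R}\times I$ and $(g',\sigma')\in\Omega_R\times I'$, the point $R^{-1}(\Theta(g,\sigma)-\Theta(g',\sigma'))$ lies in a fixed compact subset of $\{u\neq0\}$. By Lemmas \ref{cone} and \ref{lens}, the integral operator
\[
L^q(\Omega_R\times I')\to L^q(\Omega_{C'R}\times I)\quad\text{with kernel}\quad v_{(\sigma-\sigma')/M}(g'^{-1}g)
\]
has norm $O(R^{1+\delta(q)+\eps})$. Since $\|\widehat\beta\|_1\lesssim1$, this remains true after the kernel is multiplied by $\beta(\sigma-\sigma')e^{i(\sigma-\sigma')}$.

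Apply the resulting operator to $\phi(g')1_{I'}(\sigma')$, where $\phi$ is supported in $\Omega_R$. For $\sigma\in I$ we have $\sigma-\supp\beta\subset I'$, so the result is $\cK_\beta\chi_+(D)\phi(g)$, which does not depend on $\sigma$. As $|I|\approx|I'|$, we conclude that
\[
\|\cK^0_\beta\phi\|_{L^q(\Omega_{C'R})}\lesssim R^{1+\delta(q)+\eps}\|\phi\|_q .
\]
By \eqref{loc} and the remark following it, $\|\cK^0_\beta\|_{q\to q}\lesssim R^{1+\delta(q)+\eps}$. Now use Lemma \ref{sum}.
\end{proof}

\section{Lower bounds for $S_N^\delta$ and $\PP_m$}\label{s5}
The operators $\PP_m$ and $S_N^\delta$ are self-adjoint, so in this section we may assume $1<p\le2$.

Call a pair $(y,\tau)$ of nonzero vectors \emph{regular} if $\nabla_\tau^2b_\tau(y)$ has the largest possible rank $r-1$. Regular pairs form an open set, invariant under scaling of $y$ and of $\tau$. They exist: for fixed $y\neq0$, the compact hypersurface $\{\tau:b_\tau(y)=1\}$ has nonzero Gaussian curvature at its farthest point from the origin. Put
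\[
H(\xi,\tau)=\tfrac14\langle(\cB^\tau)^{-1}\xi,\xi\rangle .
\]
This function is homogeneous of degree one, and $\nabla H=(y,-\nabla_\tau b_\tau(y))$ with $y=\frac12(\cB^\tau)^{-1}\xi$. Hence $\rank\nabla^2H=2n+\rank\nabla_\tau^2b_\tau(y)$. It follows that $\{H=1\}$ has nonzero Gaussian curvature exactly where $(y,\tau)$ is regular.

\subsection{The Euclidean limit}
\begin{pro}\label{limit}
Let $p\ne2$ and $\sup_N\|S_N^\delta\|_{p\to p}<\infty$. Then $(1-H)_+^\delta$ is a Fourier multiplier of $L^p(\R^d)$, and $\delta>\delta(p)$.
\end{pro}
\begin{proof}
Let $M=2N+n$. Take a Schwartz function $\phi$ whose Euclidean Fourier transform $\widehat\phi$ has compact support in $\{\tau\ne0\}$, and regard it as a function on $\cN_M$. Let $\nu_M$ be the measure with mass $\|\PP_m\phi\|_2^2$ at $\mu_m$, and let $\nu$ be the image of $(2\pi)^{-d}|\widehat\phi|^2d\xi d\tau$ under $H$. These measures have the same total mass, and $\nu$ has no atoms.

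Fix $\theta>0$ and put $s=-i\theta/M$ in \eqref{vs}. As $M\to\infty$, $v_s$ converges in $\mathcal S(\R^d)$ to the function with Fourier transform $\chi(\tau)e^{-\theta H(\xi,\tau)}$, and the group law of $\cN_M$ converges to addition. Choosing $\chi$ with $\chi(D)\phi=\phi$, we see that the Laplace transforms of $\nu_M$ converge to that of $\nu$. So $\nu_M\to\nu$ weakly. Moreover, $A^\delta_{N-m}/A^\delta_N-(1-\mu_m)^\delta\to0$ uniformly in $0\le m\le N$. Therefore
\[
\langle S_N^\delta\phi,\phi\rangle\to(2\pi)^{-d}\int(1-H)_+^\delta|\widehat\phi|^2d\xi d\tau .
\]
Polarization and density give the first claim.

Localize the multiplier near a point of $\{H=1\}$ with nonzero Gaussian curvature. Its inverse Fourier transform must belong to $L^p$. By stationary phase, it has size $|x|^{-\frac{d+1}2-\delta}$ for large $x$ in an open cone. Hence $\delta>d\gamma(p)-\frac12$. Finally, suppose that $\delta=0$. Restricting to almost any fixed $\tau$, we would find that the characteristic function of an ellipsoid is a multiplier of $L^p(\R^{2n})$. This contradicts Fefferman's theorem \cite{F1}.
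\end{proof}

\subsection{The asymptotic behavior of the kernel of $\PP_m$}
From now on we work on $\cN$ itself, with $M=2m+n$ large. For $g=(y,t)$ put
\[
\psi(s,g,\tau)=t\cdot\tau+b_\tau(y)\cot s .
\]
The critical points of $(s,\tau)\mapsto s+\psi$ are given by
\begin{equation}\label{crit}
b_\tau(y)=\sin^2s,\qquad t=-\cot s\,\nabla_\tau b_\tau(y).
\end{equation}

\begin{lem}\label{asym}
Suppose that $s_1\in(0,\frac\pi2)$, $g_1=(y_1,t_1)$ and $\tau_1$ satisfy \eqref{crit}, and that $(y_1,\tau_1)$ is regular. Then, for a suitable $\chi$, the kernel of $\PP_m\chi(D/M)$ in a fixed neighborhood of $g_1$ is
\[
M^{\frac{d-1}2}\big(a(g)e^{iM\Phi(g)}+O(M^{-1})\big).
\]
Here $a$ is smooth, $a(g_1)\ne0$, and $\Phi(g)$ is the value of $s+\psi$ at its unique critical point near $(s_1,\tau_1)$.
\end{lem}
\begin{proof}
Let $\chi$ be supported close to $\tau_1$, with $\chi(\tau_1)=1$. By \eqref{gen} and Cauchy's theorem, the kernel is a nonzero constant times
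\[
M^{n+r}\int_{\mathcal C}\int_{\R^r}e^{iM(s+\psi)}(\sin s)^{-n}(\det\cB^\tau)^{\frac12}\chi(\tau)\,d\tau\,ds .
\]
Here $\mathcal C$ is a smooth closed contour in $\mathbb C/\pi\mathbb Z$ which follows the real axis, except for a small detour below $0$. We arrange that $|\sin s|^2\le b_\tau(y)/2$ near the detour. There $|\partial_s(s+\psi)|\ge1$, and $\operatorname{Im}(s+\psi)\ge0$ by \eqref{trig}. So this part contributes $O(M^{-L})$.

At a real critical point $t\cdot\tau=-b_\tau(y)\cot s$, so $s$ is close to $s_1$ modulo $\pi$. By \eqref{rank}, the critical point $(s_1,\tau_1)$ is non-degenerate. Hence there is exactly one critical point if $\supp\chi$ is small and $g$ is near $g_1$. Stationary phase in $r+1$ variables proves the lemma.
\end{proof}

\begin{cor}\label{lower}
$\|\PP_m\|_{p\to p}\gtrsim(m+1)^{\delta(p)}$.
\end{cor}
\begin{proof}
A nonzero projection has norm at least $1$. The operators $\chi(D/M)$ are uniformly bounded on $L^p$. Let $\phi$ be the characteristic function of the Euclidean ball of radius $\eps/M$ about $0$, with $\eps$ small. By Lemma \ref{asym}, $|\PP_m\chi(D/M)\phi|\gtrsim M^{-\frac{d+1}2}$ on a fixed open set, while $\|\phi\|_p\approx M^{-d/p}$.
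\end{proof}

\subsection{Groups with center of dimension at least two}
Extend $H$ by left translation to the part $\{\tau\ne0\}$ of $T^*\cN$. Its value at $(y,t,\xi,\tau)$ is $H(\xi+2(B^\tau)^ty,\tau)$. The Hamiltonian flow preserves $\tau$, and for fixed $\tau$ it is linear in $(y,\xi)$. It is therefore complete and real analytic. An \emph{orbit} is an integral curve on which $H=1$. We write $c(s)\in\cN$ for its base point. Note that $\dot c(s)\ne0$.

A direct computation gives
\[
H(g,d_g\psi)=\frac{b_\tau(y)}{\sin^2s}=-\partial_s\psi .
\]
By Hamilton-Jacobi theory, an orbit that satisfies \eqref{crit} and has covector $d_g\psi$ at one time in $(0,\pi)$ does so at all times in $(0,\pi)$. Then \eqref{crit} gives $c(s)=O(s)$, so $c(0)=0$. For fixed $s$ and $\tau$, the initial value of $\xi$ is an injective linear function of $y\in\R^{2n}$, so all initial values occur. We have shown:
\begin{equation}\label{orb}
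\begin{gathered}
\text{the orbits with $c(0)=0$ are exactly those which,}\\
\text{for $0<s<\pi$, satisfy \eqref{crit} and have covector $d_g\psi$.}
\end{gathered}
\end{equation}

\begin{lem}\label{family}
Let $r\ge2$. There is a smooth family of orbits $c_\omega$, for $\omega$ near $0$ in $\R^{d-1}$, with the following properties. First, $c_0(0)=0$, and $\{H=1\}\subset T_0^*\cN$ has nonzero Gaussian curvature at the initial covector of $c_0$. Second, the map $\Gamma(\omega,s)=c_\omega(s)$ satisfies $|\det d\Gamma(0,s)|\approx|s|^d$ for small $s$.
\end{lem}
\begin{proof}
Take an orbit $c_0$ with the first property. Let $\mathcal J$ be the tangent space of the energy surface $\{H=1\}\subset T^*\cN$ at its initial point, modulo the direction of the flow. It has dimension $2d-2$. Each $v\in\mathcal J$ determines a variation field
\[
X_v(s)\in W_s:=T_{c_0(s)}\cN/\R\dot c_0(s).
\]
The energy surface projects submersively to $\cN$. So $\Lambda(s)=\{v:X_v(s)=0\}$ has dimension $d-1$ and depends analytically on $s\in\R$.

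The space $\Lambda(0)$ consists of the variations through orbits issuing from $0$. By \eqref{orb}, these orbits are parametrized at time $\pi/2$ by the pairs $(y,\tau)$ with $b_\tau(y)=1$. Their position at that time is $(y,0)$, and the $t$-component of their velocity is $\nabla_\tau b_\tau(y)\ne0$. So such a variation vanishes in $W_{\pi/2}$ exactly when the variation of $y$ is zero. Hence
\begin{equation}\label{focus}
\dim\big(\Lambda(0)\cap\Lambda(\pi/2)\big)=r-1 .
\end{equation}

For $v\in\Lambda(0)$ we have $X_v'(0)=\nabla^2H\,v$ modulo $\nabla H$. By the curvature assumption, this is nonzero if $v\neq0$. Therefore, in any frame of the spaces $W_s$, the map $v\mapsto(X_v(s),X'_v(s))$ is bijective for small $s$. Thus the $X_v$ are the solutions of a linear system of second order. Changing the frame to remove the first order term, we write it as
\[
X''=\mathcal R(s)X,\qquad X(s)\in\R^{d-1}.
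\]

Suppose that $\mathcal R(s)$ is scalar for all small $s$. Then the algebra of constant $(d-1)\times(d-1)$ matrices acts on the solutions, hence on $\mathcal J$. It preserves $\Lambda(s)$ for small $s$, and by analyticity for all $s$. So the dimension in \eqref{focus} is a multiple of $d-1$. This is impossible, because $0<r-1<d-1$.

After a small shift of time and a left translation, we may therefore assume that $\mathcal R(0)$ is not scalar. Choose a basis $e_1,\ldots,e_{d-1}$ with $e_2=\mathcal R(0)e_1$. Let $X_1,\ldots,X_{d-1}$ be the solutions whose data $(X(0),X'(0))$ are
\[
(e_1,0),\quad(0,e_1),\quad(0,e_3),\ \ldots,\ (0,e_{d-1}).
\]
Then $X_1=e_1+O(s^2)$, $X_2-sX_1=-\frac13s^3e_2+O(s^4)$, and $X_i=se_i+O(s^3)$ for $i\ge3$. In the chosen basis, $\det(X_1,\ldots,X_{d-1})=-\frac13s^d+O(s^{d+1})$. Any family of orbits with these variation fields has the required properties.
\end{proof}

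\begin{pro}\label{lower2}
If $r\ge2$, then $\|\PP_m\|_{p\to p}\gtrsim(m+1)^{\delta_1(p)}$.
\end{pro}
\begin{proof}
Take the family of Lemma \ref{family}. Write $c_0(s)=(y(s),t(s))$, and let $\tau_1$ be the value of $\tau$ on $c_0$. The pair $(\dot y(0),\tau_1)$ is regular. Fix $s_1>0$ so small that $(y(s_1),\tau_1)$ is regular and $\Gamma$ is a diffeomorphism near $(0,s_1)$. By \eqref{orb}, Lemma \ref{asym} applies at $g_1=c_0(s_1)$. Let $T=\PP_m\chi(D/M)$ and $\varphi(g,g')=\Phi(g'^{-1}g)$.

Put $h=M^{-1/4}$ and $\rho=h^{1/d}$. Let $\omega$ run over a maximal $M^{-1/2}$-separated subset of $\{|\omega|\le h\}$. For a small constant $\eps$, let $Z'_\omega$ and $Z_\omega$ be the Euclidean $\eps M^{-1/2}$-neighborhoods of $c_\omega([0,\rho])$ and $c_\omega([s_1,s_1+\eps])$, respectively. The $Z_\omega$ have bounded overlap. Thus
\begin{equation}\label{vol1}
|Z_\omega'|\approx\rho M^{-\frac{d-1}2},\qquad\sum_\omega|Z'_\omega|\approx\rho h^{d-1},\qquad\Big|\bigcup_\omega Z_\omega\Big|\approx h^{d-1}.
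\end{equation}

The tubes $Z'_\omega$, however, are compressed. Cover $\{|\omega|\le h\}\times[0,\rho]$ by $O(\rho/h)$ cubes of side $h$. On each cube, $\Gamma$ is within $O(h^2)$ of an affine map with bounded linear part and determinant $O(\rho^d+h)=O(h)$. So the $h^2$-neighborhood of the image of a cube has volume $O(h^{d+1})$, and
\begin{equation}\label{vol2}
\Big|\bigcup_\omega Z'_\omega\Big|\lesssim\rho h^d=\rho^{d+1}h^{d-1}.
\end{equation}

Let $s$ be near $s_1$ and $s'$ near $0$. By \eqref{orb} and left invariance, $d_g\varphi(c_\omega(s),c_\omega(s'))$ is the covector of the orbit at time $s$. For every right invariant vector field $Y$ we have $Y_g\varphi+Y_{g'}\varphi=0$, and the value of the covector on $Y$ is constant along the orbit. So $-d_{g'}\varphi(c_\omega(s),c_\omega(s'))$ is the covector at time $s'$. In particular, $\partial_s\partial_{s'}\varphi(c_\omega(s),c_\omega(s'))=0$. Taylor's formula at the nearest points of the two arcs now gives real measurable functions $\varphi_\omega$, $\varphi'_\omega$ such that
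\[
\varphi(g,g')=\varphi_\omega(g)+\varphi'_\omega(g')+O(\eps^2/M),\qquad g\in Z_\omega,\ g'\in Z'_\omega .
\]
Put $\phi_\omega=e^{-iM\varphi'_\omega}1_{Z'_\omega}$. By Lemma \ref{asym} and \eqref{vol1}, $|T\phi_\omega|\gtrsim\rho$ on $Z_\omega$. By the Marcinkiewicz-Zygmund inequality, H\"older's inequality, \eqref{vol1} and \eqref{vol2},
\begin{align*}
\rho\,h^{\frac{d-1}p}\lesssim\Big\|\Big(\sum_\omega|T\phi_\omega|^2\Big)^{\frac12}\Big\|_p
&\lesssim\|\PP_m\|_{p\to p}\Big\|\Big(\sum_\omega|\phi_\omega|^2\Big)^{\frac12}\Big\|_p\\
&\lesssim\|\PP_m\|_{p\to p}\,(\rho^{d+1}h^{d-1})^{\gamma(p)}(\rho h^{d-1})^{\frac12}.
\end{align*}
Hence $\|\PP_m\|_{p\to p}\gtrsim\rho^{\frac12-(d+1)\gamma(p)}=M^{\delta_1(p)}$. The proposition is proved.
\end{proof}

\section{The spectral projection decomposition}\label{s6}
Call $q\in[2,\infty)$ \emph{good} if $\|E\cK_\beta\|_{q\to q}\lesssim R^{1+\delta(q)+\eps}$ for every $\eps>0$. The exponent $2$ is good. By Proposition \ref{upper}, so is every $q$ with $\gamma(q)>\gamma_0$, and interpolation with $L^2$ adds the case $\gamma(q)=\gamma_0$. The function $\delta(q)$ is affine in $1/q$ on each side of $\frac{2d}{d-1}$. By interpolation, if some $q\geq\frac{2d}{d-1}$ is good then so are all larger exponents, and if $\frac{2d}{d-1}$ is good then all exponents are good.

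\begin{lem}\label{conv}
Suppose that $q$ and all larger exponents are good, and let $p=q$ or $p=q'$. Then $\|\PP_m\|_{p\to p}\lesssim(m+1)^{\delta(p)+\eps}$ for every $\eps>0$, and the decomposition is $(C,\delta)$ summable in $L^p$ for $\delta>\delta(p)$.
\end{lem}
\begin{proof}
The first claim follows from Lemma \ref{reduce} and duality. Choose $q_1>q$ with $\delta>\delta(q_1)$. By the same lemma, the $S_N^\delta$ are uniformly bounded on $L^{q_1}$ and $L^{q_1'}$, and hence on $L^p$. If $\phi$ is a Schwartz function, then $S_N^\delta\phi\to\phi$ in $L^2$, and therefore in $L^p$ by H\"older's inequality. The general case follows by density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) follows from the uniform boundedness principle, Proposition \ref{limit} and Corollary \ref{lower}. Part (ii) follows from (i) and Lemma \ref{conv}. Part (iii) follows from (i), Proposition \ref{upper}, Lemma \ref{reduce} and duality.
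\end{proof}

\begin{proof}[Proof of Theorem \ref{heis} and Corollary \ref{H1}]
By Proposition \ref{upperH}, an exponent satisfying \eqref{LS} is good. The theorem follows from Lemma \ref{conv} and Theorem \ref{main}(i). On $\mathcal H_1$ we have $d=3=\frac{2d}{d-1}$. By \cite{O} this exponent is good, so all exponents are good, and the corollary follows in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fail}]
The lower bound is Proposition \ref{lower2}. As formal power series,
\[
\sum_mz^m\PP_m=(1-z)^{\delta+1}\sum_Nz^NA_N^\delta S_N^\delta,
\]
and the Taylor coefficients of $(1-z)^{\delta+1}$ are absolutely summable. So $(C,\delta)$ summability in $L^p$ implies $\|\PP_m\|_{p\to p}\lesssim(m+1)^\delta$. Hence $\delta\ge\delta_1(p)$. The theorem is proved.
\end{proof}

\end{document}
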